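# A short proof of the convergence of the Ricci iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that on a Kähler–Einstein manifold the Ricci iteration converges smoothly, modulo automorphisms, to a Kähler–Einstein metric. The first Chern class may be negative, zero or positive. The proof does not rely on finite energy pluripotential theory, Perelman's estimates or a properness theorem. Properness of the Ding functional modulo automorphisms is obtained along the way.

**Résumé.** Nous donnons une preuve courte de la convergence lisse de l'itération de Ricci, modulo automorphismes, sur toute variété de Kähler–Einstein. La première classe de Chern peut être négative, nulle ou positive. La preuve ne repose ni sur la théorie du pluripotentiel d'énergie finie, ni sur les estimées de Perelman, ni sur un théorème de propreté. Elle fournit au passage la propreté de la fonctionnelle de Ding modulo automorphismes.

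## 1 Introduction.

This Note gives a simpler proof of the convergence theorem for the Ricci iteration stated by Rubinstein [17, Theorem 2.3]. The idea is to let the iteration supply its own compactness. On a Fano manifold, a few steps turn bounds on the maximum and the energy of a potential into bounds on any prescribed number of derivatives. We use this twice: first to bound the iterates modulo automorphisms, then to make them converge.

For positive first Chern class, the sketch in [17] assumes that there are no holomorphic vector fields and rests on a diameter bound in the style of Perelman. Complete proofs appeared in [18] for $c_1\le0$, and for $c_1>0$ under a hypothesis on the $\alpha$-invariant. Berman, Boucksom, Eyssidieux, Guedj and Zeriahi [4] treated the case where the K-energy is proper. The general case is due to Darvas and Rubinstein [11], who allow any time step. Zhang [22] extended it to constant scalar curvature metrics. We consider only the time one iteration of [17].

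The closest earlier proof is that of [11]. It uses the $d_1$-completion of the space of potentials, compactness under an entropy bound, regularity of weak minimizers, the uniform Skoda theorem, and the properness theorem of [10]. It also has to bound the automorphisms that relate consecutive terms. None of this is needed below. Besides classical estimates, we quote the uniqueness theorem of Bando and Mabuchi and the convexity theorem of Berndtsson, both of which also underlie [10, 11].

Several ideas are borrowed. The monotonicity of the Ding functional, the use of the Chern–Lu inequality, and the remark that each step gains derivatives come from [18]. The comparison in Lemma 2.7 is a simple instance of the auxiliary Monge–Ampère method of [9, 13], and the integrability it yields is known [3]. Lemma 2.9 follows the scheme of [10, Theorem 3.4], and smoothing by the Ricci flow was used to prove properness in [16, 20]. What we add is that the iteration itself can replace the weak compactness and regularity theory in that scheme. At the same time the maximum of a potential, whose behavior along geodesics is familiar from [5], can replace the distance $d_1$.

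## 2 The Ricci iteration.

Let $M$ be a connected compact Kähler manifold of dimension $n$, let $\Omega$ be a Kähler class, and let $\mathcal H_\Omega$ be the set of Kähler forms in $\Omega$. We normalize $c_1$ to be the class of the Ricci form and assume that $\mu\Omega=c_1$ with $\mu\in\{0,\pm1\}$. The harmonic part of $\operatorname{Ric}\omega$ with respect to $\omega\in\mathcal H_\Omega$ is then $\mu\omega$, so the definition of [17] reads as follows.

**Definition 2.1.** *The Ricci iteration starting at $\omega_0\in\mathcal H_\Omega$ is the sequence in $\mathcal H_\Omega$ given by*
$$\operatorname{Ric}\omega_{k+1}=\omega_k-a\,\omega_{k+1},\qquad a:=1-\mu. \tag{1}$$

**Theorem 2.2.** *Suppose that $M$ admits a Kähler–Einstein metric. For every $\omega_0\in\mathcal H_\Omega$ the Ricci iteration exists for all $k$, and there are biholomorphisms $h_k$ such that $h_k^*\omega_k$ converges in $C^\infty$ to a Kähler–Einstein metric. In particular, the iteration converges in the sense of Cheeger–Gromov. If $\mu\le0$, one can take $h_k=\mathrm{id}$.*

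Fix $\eta\in\mathcal H_\Omega$ with $\operatorname{Ric}\eta=\mu\eta$. It is obtained by rescaling the given metric if $\mu\ne0$, and from Yau's theorem if $\mu=0$. Put
$$V=\int_M\eta^n,\qquad d\nu=V^{-1}\eta^n,\qquad \eta_u=\eta+\sqrt{-1}\partial\bar\partial u,\qquad \mathcal H=\{u\in C^\infty(M):\eta_u>0\}.$$
Norms are taken with respect to $\eta$, and constants may depend on $(M,\eta)$. For bounded $\eta$-plurisubharmonic ($\eta$-psh) functions set
$$E(u)=\frac1{(n+1)V}\sum_{i=0}^n\int u\,\eta_u^i\wedge\eta^{n-i},\qquad L(u)=-\log\int e^{-u}d\nu .$$
Both functionals increase by $c$ when a constant $c$ is added to $u$. Integration by parts gives the usual relations
$$\frac1V\int(u-v)\,\eta_u^n\ \le\ E(u)-E(v)=\frac1{(n+1)V}\sum_{i=0}^n\int(u-v)\,\eta_u^i\wedge\eta_v^{n-i}\ \le\ \frac1V\int(u-v)\,\eta_v^n. \tag{2}$$
In particular, $E$ is monotone and $E(u)\le\int u\,d\nu$.

**Remark 2.3.** Apart from linear elliptic estimates, the proof uses the following results. The last two concern only the case $\mu=1$.

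**(F1)** (Aubin, Yau [1, 21]; see [7].) For smooth $F$ and $a>0$, the equation $\eta_u^n=e^{au+F}\eta^n$ has a unique solution in $\mathcal H$. For $a=0$ and $\int e^Fd\nu=1$ it has a solution, unique up to a constant, whose oscillation is bounded in terms of $\|e^F\|_{L^{n+1}}$.

**(F2)** (Chern–Lu [15]; Evans–Krylov [7, Theorem 5.1].) If $\omega$ is Kähler and $\operatorname{Ric}\omega\ge-a\omega$, then $S=\operatorname{tr}_\omega\eta$ satisfies $\Delta_\omega\log S\ge-a-KS$, where $K\ge0$ depends only on $\eta$. If $u\in\mathcal H$ and $\eta_u^n=e^F\eta^n$, then bounds on $\|u\|_{C^1}$, $\Delta_\eta u$ and $\|F\|_{C^1}$ give a bound on $\|u\|_{C^{2,\beta}}$ for some $\beta\in(0,1)$.

**(F3)** (Hörmander, Tian [19].) There are $\alpha\in(0,1)$ and $C$ such that $\int e^{-\alpha w}d\nu\le C$ for all $w\in\mathcal H$ with $\max w=0$.

**(F4)** (Hartogs' lemma [14]; regularization [8], [6, Proposition 2.1].) If $v_j\in\mathcal H$ converge in $L^1$ to $\phi\in\mathcal H$, then $\limsup_j\max(v_j-\phi)\le0$. Every bounded $\eta$-psh function is a decreasing limit of elements of $\mathcal H$.

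**(F5)** (Bando–Mabuchi [2].) Every Kähler–Einstein form in $\mathcal H_\Omega$ equals $g^*\eta$ for some $g$ in $G:=\operatorname{Aut}_0(M)$.

**(F6)** (Berndtsson [6, Theorem 1.1, §2.2, §2.4].) Given $\psi\in\mathcal H$, consider the bounded $\eta$-psh functions on $\{0<\operatorname{Re}s<1\}\times M$ that depend on $s$ only through $t=\operatorname{Re}s$, with boundary values at most $0$ at $t=0$ and at most $\psi$ at $t=1$. Their supremum $u_t$, the geodesic from $0$ to $\psi$, is again such a function. It tends uniformly to $0$ and $\psi$ at the two ends. Moreover, $E(u_t)$ is affine and $L(u_t)$ is convex in $t$.

*Proof of Theorem 2.2.* We begin with existence. Write $\omega_0=\eta_{\psi_0}$ with $L(\psi_0)=0$, and solve successively
$$\eta_{\psi_{k+1}}^n=e^{a\psi_{k+1}-\psi_k}\eta^n. \tag{3}$$
This is possible by (F1), provided that for $a=0$ we normalize each solution by $L(\psi_{k+1})=0$. Taking Ricci forms shows that $\omega_k=\eta_{\psi_k}$ satisfies (1). By the uniqueness in (F1), it is the only such sequence.

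The following estimate serves all three signs of $c_1$.

**Lemma 2.4.** *Let $r\ge2$, and let $\psi_0,\dots,\psi_r\in\mathcal H$ satisfy (3) and $|\psi_l|\le B$. Then $\|\psi_r\|_{C^{r,\beta}}\le C$, where $\beta\in(0,1)$ and $C$ depend only on $r$ and $B$.*

*Proof.* Let $l\ge1$ and $S=\operatorname{tr}_{\omega_l}\eta$. By (1), $\operatorname{Ric}\omega_l\ge-a\omega_l$. Since $\Delta_{\omega_l}\psi_l=n-S$, (F2) gives
$$\Delta_{\omega_l}\big(\log S-(K+1)\psi_l\big)\ge S-a-n(K+1).$$
The maximum principle bounds $S$, so $\omega_l\ge C^{-1}\eta$. As $\omega_l^n\le C\eta^n$ by (3), also $\omega_l\le C\eta$. Hence $\Delta_\eta\psi_l$ is bounded, and so is $\|\psi_l\|_{C^1}$.

For $l\ge2$ the exponent in the equation for $\psi_l$ is therefore bounded in $C^1$, and (F2) bounds $\psi_l$ in $C^{2,\beta}$. Finally, if $\psi_{l-1}$ and $\psi_l$ are bounded in $C^{s,\beta}$ with $s\ge2$, differentiating (3) and applying Schauder's estimates bounds $\psi_l$ in $C^{s+1,\beta}$. By induction, $\psi_l$ is bounded in $C^{s,\beta}$ whenever $2\le s\le l$. ∎

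We shall also use the function $\Phi(x)=e^x-1-x\ge0$. For every $\epsilon>0$ one has $|x|\le\epsilon+C_\epsilon\Phi(x)$, so
$$\int\Phi(f_j)\,d\nu\to0\quad\Longrightarrow\quad f_j\to0\ \text{ in }L^1. \tag{4}$$

*Negative and zero first Chern class.* Here $a\ge1$. Evaluating (3) at a maximum and at a minimum of $\psi_{k+1}$ gives $\|\psi_{k+1}\|_{C^0}\le a^{-1}\|\psi_k\|_{C^0}$. By Lemma 2.4, applied to $\psi_{k-r},\dots,\psi_k$, the sequence is bounded in every $C^r$.

If $c_1<0$, then $a=2$. Thus $\psi_k\to0$ uniformly, and hence smoothly.

If $c_1=0$, then $a=1$, and $f_k=\psi_{k+1}-\psi_k$ satisfies $\int e^{f_k}d\nu=1$. Therefore
$$\int\Phi(f_k)\,d\nu=\int\psi_k\,d\nu-\int\psi_{k+1}\,d\nu .$$
The partial sums of the right side are bounded, so $f_k\to0$ in $L^1$ by (4). By (3), every subsequential smooth limit of $\omega_k$ has volume form $\eta^n$, and so equals $\eta$ by (F1). Thus $\omega_k\to\eta$ smoothly.

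*Positive first Chern class.* Now $a=0$. We identify $\mathcal H_\Omega$ with $\mathcal P=\{\psi\in\mathcal H:L(\psi)=0\}$. Every element of $\mathcal P$ vanishes somewhere.

**Definition 2.5.** *The inverse Ricci operator $T:\mathcal P\to\mathcal P$ is defined by $\eta_{T\psi}^n=e^{-\psi}\eta^n$, that is, by $\operatorname{Ric}\eta_{T\psi}=\eta_\psi$. For $g\in G$ and $\psi\in\mathcal P$, let $\psi^g\in\mathcal P$ be the potential of $g^*\eta_\psi$, and let $\phi_g\in\mathcal P$ be the potential of $g^*\eta$.*

Thus $\psi_k=T^k\psi_0$ and $T(\psi^g)=(T\psi)^g$. Since $g^*\eta$ is Kähler–Einstein, $g^*d\nu=e^{-\phi_g}d\nu$. It follows that $L(\psi\circ g+\phi_g)=0$, so
$$\psi^g=\psi\circ g+\phi_g,\qquad \psi^{g^{-1}}=(\psi-\phi_g)\circ g^{-1}. \tag{5}$$

Let $u_t$ be the geodesic from $0$ to $\psi\in\mathcal P$, and let $R=\max\psi$. The functions $t\min\psi$ and $\psi-(1-t)R$ are competitors in (F6), and $u_t$ is convex in $t$. Hence
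$$\max\{t\min\psi,\ \psi-(1-t)R\}\le u_t\le tR,\qquad E(u_t)=tE(\psi),\qquad L(u_t)\le0. \tag{6}$$

On $\mathcal P$ the Ding functional $L-E$ equals $-E$. The next lemma recalls its basic properties [2, 12, 18].

**Lemma 2.6.** *For $\psi\in\mathcal P$ and $g\in G$ one has $E(\psi)\le0$, $E(\psi^g)=E(\psi)$, and*
$$E(T\psi)-E(\psi)\ \ge\ \int\Phi(\psi-T\psi)\,e^{-\psi}d\nu\ \ge\ 0. \tag{7}$$

*Proof.* By (6), $u_t=O(t)$ uniformly as $t\to0$, so
$$tE(\psi)=E(u_t)\le\int u_t\,d\nu=L(u_t)+O(t^2)\le O(t^2).$$
This gives $E(\psi)\le0$.

By (5) and the equality in (2), $E(\psi^g)-E(\psi)$ does not depend on $\psi$. It must vanish, because $g$ permutes $\mathcal P$ and $\sup_{\mathcal P}E$ is finite.

Finally, (2) gives $E(T\psi)-E(\psi)\ge\int(T\psi-\psi)e^{-\psi}d\nu$. This is the integral in (7), since $\int e^{-T\psi}d\nu=\int e^{-\psi}d\nu$. ∎

One step of the iteration turns weak bounds into a uniform bound.

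**Lemma 2.7.** *If $\psi\in\mathcal P$ satisfies $\max\psi\le R$ and $E(\psi)\ge-R$, then $\|T\psi\|_{C^0}\le C(R)$.*

*Proof.* Put $f=R+1-\psi\ge1$ and $A=V^{-1}\int f\,\eta_\psi^n$. The number $R+1-E(\psi)$ is the average of the $n+1$ positive numbers $V^{-1}\int f\,\eta_\psi^i\wedge\eta^{n-i}$. Hence $A\le(n+1)(2R+1)$. Use (F1) to solve
$$\eta_w^n=A^{-1}f\,\eta_\psi^n,\qquad\max w=0,$$
and let $\epsilon=\alpha/(n+1)$.

At a minimum point $x$ of $\psi-\epsilon w$ we have $\eta_\psi\ge\epsilon\eta_w$. Comparing volume forms gives $f(x)\le A\epsilon^{-n}$, so $\psi(x)\ge-A\epsilon^{-n}$. As $w(x)\le0$, we obtain
$$\psi\ge\epsilon w-A\epsilon^{-n}\quad\text{on }M.$$
By (F3), $\|e^{-\psi}\|_{L^{n+1}}\le C(R)$. Now (F1) bounds the oscillation of $T\psi$, and $T\psi$ vanishes somewhere. ∎

This gives the compactness statement that we use twice.

**Lemma 2.8.** *Let $v_j\in\mathcal P$ satisfy $\max v_j\le R$ and $E(v_j)\ge-R$. Suppose that $E(T^mv_j)-E(v_j)\to0$ for each fixed $m$. Then there is $g\in G$ such that, along a subsequence, $v_j\to\phi_g$ in $L^1$ and $T^{r+1}v_j\to\phi_g$ in $C^r$ for every $r\ge2$.*

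*Proof.* By (7), $E(T^mv_j)\ge-R$. Repeated use of Lemma 2.7 gives $\|T^mv_j\|_{C^0}\le C_m$ for $m\ge1$. By Lemma 2.4, the sequence $(T^{r+1}v_j)_j$ is precompact in $C^r$ for each $r\ge2$.

For each $m\ge0$ the weights $e^{-T^mv_j}$ have a positive lower bound independent of $j$. So (7) and (4) give
$$T^{m+1}v_j-T^mv_j\to0\quad\text{in }L^1.$$
Pass to a subsequence along which $T^3v_j$ converges in $C^2$, say to $\phi$. Then $T^mv_j\to\phi$ in $L^1$ for every $m\ge0$. By precompactness, $T^{r+1}v_j\to\phi$ in $C^r$ for every $r\ge2$. In particular $\phi$ is smooth and $\eta_\phi\ge0$.

Letting $j\to\infty$ in $\eta_{T^4v_j}^n=e^{-T^3v_j}\eta^n$ gives $\eta_\phi^n=e^{-\phi}\eta^n$. Thus $\phi\in\mathcal P$ and $\eta_\phi$ is Kähler–Einstein. By (F5), $\phi=\phi_g$ for some $g\in G$. ∎

Its first use is to control the maximum modulo automorphisms. By (5),
$$\rho(\psi):=\inf_{g\in G}\max\psi^g=\inf_{g\in G}\max(\psi-\phi_g).$$

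**Lemma 2.9.** *There is $C$ such that $\rho(\psi)\le C\,(1-E(\psi))$ for all $\psi\in\mathcal P$.*

*Proof.* Otherwise there are $\chi_j\in\mathcal P$ with $\rho(\chi_j)>j\,(1-E(\chi_j))\ge j$. Both $\rho$ and $E$ are $G$-invariant, so we may assume that
$$R_j:=\max\chi_j\le\rho(\chi_j)+\tfrac12. \tag{8}$$
Let $y_j$ be the point at time $t=1/R_j$ on the geodesic from $0$ to $\chi_j$. By (6),
$$\chi_j-R_j+1\le y_j\le1,\qquad E(y_j)\ge-1/j,\qquad L(y_j)\le0.$$

Approximate $y_j$ from above as in (F4). Dini's argument and monotone convergence give $w_j\in\mathcal H$ with $y_j\le w_j\le2$ and $L(w_j)\le1/j$. Since $E$ is monotone, and $E\le L$ on $\mathcal H$ by Lemma 2.6,
$$-1/j\le E(w_j)\le L(w_j)\le1/j.$$
Hence $v_j:=w_j-L(w_j)\in\mathcal P$ satisfies
$$\max v_j\le3,\qquad -2/j\le E(v_j)\le E(T^mv_j)\le0,\qquad \chi_j\le v_j+R_j-1+1/j.$$

By Lemma 2.8, a subsequence of $v_j$ converges in $L^1$ to some $\phi_g$. Along it, Hartogs' lemma gives
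$$\rho(\chi_j)\le\max(\chi_j-\phi_g)\le R_j-1+1/j+\max(v_j-\phi_g)\le R_j-1+o(1).$$
This contradicts (8). ∎

We now return to the iteration. By Lemma 2.6 the sequence $E(\psi_k)$ is nondecreasing and nonpositive, so it converges. By Lemma 2.9 there are $g_k\in G$ such that the potentials $v_k=\psi_k^{g_k}$ are uniformly bounded above. Their energies are bounded, and $T^mv_k=\psi_{k+m}^{g_k}$, so
$$E(T^mv_k)-E(v_k)=E(\psi_{k+m})-E(\psi_k)\to0.$$
Thus Lemma 2.8 applies to every subsequence of $(v_k)$.

Fix $r\ge2$ and put $\delta_r(k)=\inf_{g\in G}\|\psi_k^g\|_{C^r}$. Every subsequence has a further subsequence along which $\psi_{k+r+1}^{g_k}\to\phi_g$ in $C^r$ for some fixed $g$. Acting by $g^{-1}$ and using (5), we get $\delta_r(k+r+1)\to0$ along it. Hence $\delta_r(k)\to0$ along the whole sequence.

Choose $r(k)\to\infty$ so slowly that $\delta_{r(k)}(k)\to0$, and choose $h_k\in G$ within $1/k$ of attaining this infimum. Then $\psi_k^{h_k}\to0$ in $C^\infty$, that is, $h_k^*\omega_k\to\eta$ smoothly. Theorem 2.2 is proved. ∎

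As an application we recover the Moser–Trudinger inequality modulo automorphisms of Darvas and Rubinstein [10], which [11] takes as an input in its K-energy form. Let $D=L-E$ be the Ding functional and let $J(\psi)=\int\psi\,d\nu-E(\psi)$ be Aubin's functional. Both depend only on $\eta_\psi$.

**Theorem 2.10.** *Let $(M,\eta)$ be a Fano Kähler–Einstein manifold with $\operatorname{Ric}\eta=\eta$. There is $C$ such that*
$$\inf_{g\in G}J(g^*\omega)\le C\,(1+D(\omega))\qquad\text{for all }\omega\in\mathcal H_{c_1}.$$

*Proof.* Write $\omega=\eta_\psi$ with $\psi\in\mathcal P$. Then $D(\omega)=-E(\psi)\ge0$ and $J(g^*\omega)\le\max\psi^g-E(\psi)$. Apply Lemma 2.9. ∎
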